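\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ann}{ann}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Minimal generating sets and perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module is regularly weakly based if each of its generating sets contains a minimal one. We determine the countably generated modules with this property over an arbitrary ring $R$. They are the modules $M$ for which there exist a finitely generated submodule $F$ and an ideal $I$ such that $R/I$ is semisimple artinian and $(M/F)I$ is superfluous in $M/F$. In particular, the question of Nashier and Nichols, whether all modules over a perfect ring are regularly weakly based, has a positive answer for countably generated modules. If $R/J(R)$ is a product of at most two division rings, as it is for the endomorphism ring of a uniserial module, we obtain the classification in every cardinality. We also give applications to precovers and to commutative noetherian rings.
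\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated right module $P_R$ with endomorphism ring $S$, precovers by direct sums of copies of $P$ are described by generating sets. A subset $X$ of $\Hom(P,A)$ induces a morphism $f_X\colon P^{(X)}\to A$, which is an $\Add(P)$-precover exactly when $X$ generates the $S$-module $\Hom(P,A)$. It can be a cover only when no proper subset of $X$ generates. Facchini, Nazemian and P\v r\'\i hoda \cite{FNP} turned this observation into a method for proving that covers do not exist, and so verified Enochs' conjecture for $\Add(U)$ for several classes of uniserial modules $U$. (For later work on that conjecture, see \cite{Saroch,BS,Zhang}.) Their method leads to a question that makes sense for any module $M$: when can \emph{every} generating set of $M$ be reduced to a minimal one? Following \cite{HR}, we call such a module \emph{regularly weakly based}.

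Finitely generated modules and vector spaces have this property. Nashier and Nichols \cite{NN} proved in 1991 that if all right $R$-modules have it, then $R$ is right perfect, and they asked whether the converse is true. Hrbek and R\r{u}\v{z}i\v{c}ka \cite{HR} showed that over a ring that is not right perfect the property already fails for free modules of infinite rank. They also reduced the question to semisimple rings and studied modules over Dedekind domains.

To see where the difficulty lies, let $R$ be a product of finitely many fields. A generating set is then a family that spans several vector spaces at the same time. A generator that is redundant in one space may be needed in another, so the exchange lemma is not available. One can remove redundant generators one at a time, but after infinitely many removals there may be nothing left.

In this work we classify the countably generated regularly weakly based modules over an arbitrary ring (Theorem~\ref{main}). The property can fail for only two reasons. Either some non-zero factor of $M$ has no maximal submodule, or some semisimple factor of infinite length is locally cyclic. Equivalently, $M$ is regularly weakly based if and only if $(M/F)I$ is superfluous in $M/F$ for some finitely generated submodule $F$ and some ideal $I$ with $R/I$ semisimple artinian. It follows that the countably generated regularly weakly based modules are closed under factors and extensions. It also follows that a ring is right perfect if and only if all its countably generated right modules are regularly weakly based. Sufficiency is proved in Section~\ref{3} and necessity in Section~\ref{4}.

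In Section~\ref{5} we remove the countability hypothesis for the rings $R$ such that $R/J(R)$ is a product of at most two division rings. These include the endomorphism rings of all uniserial modules. We do not settle the question of Nashier and Nichols for uncountably generated modules over the remaining perfect rings. Section~\ref{6} treats commutative noetherian rings and gives two examples showing where our arguments need countability.

Over a matrix ring $M_n(D)$, with $D$ a division ring, the question asks whether a spanning family of subspaces of dimension at most $n$ contains a minimal spanning subfamily. This problem of linear algebra is the subject of the paper \cite{HHR} by Herden, Hrbek and R\r{u}\v{z}i\v{c}ka. We have not had access to its text, and we claim no priority for those special cases of Section~\ref{3} and Proposition~\ref{two} that concern vector spaces only. For countable hypergraphs, a dichotomy in the spirit of Theorem~\ref{dichotomy} is due to Banakh and van der Zypen \cite{BZ}.

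\smallskip

Throughout, $R$ is an associative ring with identity, modules are right modules, and $\gen X$ is the submodule generated by $X$. The zero ring counts as semisimple artinian.

\section{Preliminaries. Indispensable generators.}\label{2}

Let $N$ be a submodule of $M$. A subset $X$ of $M$ \emph{generates $M$ modulo $N$} if $\gen X+N=M$. An element $x\in X$ is \emph{indispensable in $X$ modulo $N$} if $x\notin\gen{X\setminus\{x\}}+N$. A generating set modulo $N$ is \emph{minimal} if all its elements are indispensable. We omit the words ``modulo $N$'' when $N=0$. The module $M/N$ is regularly weakly based if and only if every generating set of $M$ modulo $N$ contains a minimal one.

A submodule $N$ is \emph{superfluous} in $M$ if every set that generates $M$ modulo $N$ generates $M$. In this case $M$ is regularly weakly based if and only if $M/N$ is. The image of a superfluous submodule in a factor module is superfluous. We will use the following standard facts \cite{Bass}, \cite[28.3 and 28.4]{AF}. An ideal $I$ is right $T$-nilpotent if and only if $MI$ is superfluous in $M$ for every module $M$, if and only if this holds for $M=R^{(\N)}$. The ring $R$ is right perfect if and only if $R/I$ is semisimple artinian for some right $T$-nilpotent ideal $I$, and then $I=J(R)$.

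It is not clear from the definition that factors of regularly weakly based modules are regularly weakly based. The first lemma provides some factors that are.

\begin{lemma}\label{forced}
Let $M$ be a regularly weakly based module.

{\rm (1)} If $Y$ is a minimal generating set of $M$ modulo some submodule $K$, then $M/\gen Y$ is regularly weakly based.

{\rm (2)} If $W$ is a minimal generating set of $M$ modulo $N$, then there is a submodule $N_0\le N$ such that $M/N_0$ is regularly weakly based and $W$ generates $M$ modulo $N_0$.

{\rm (3)} If $M$ is the union of a chain of cyclic submodules, then $M$ is cyclic.
\end{lemma}

\begin{proof}
(1) Since $M=K+\gen Y$, any generating set of $M/\gen Y$ lifts to a subset $X$ of $K$. Then $X\cup Y$ generates $M$ and contains a minimal generating set. This set contains $Y$, because $y\notin K+\gen{Y\setminus\{y\}}$ for every $y\in Y$. So it is a disjoint union $X_0\cup Y$ with $X_0\subseteq X$, and $X_0$ is a minimal generating set modulo $\gen Y$.

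(2) The set $W\cup N$ generates $M$. As in (1), a minimal generating subset is a disjoint union $W\cup Y$ with $Y\subseteq N$. Thus $Y$ is a minimal generating set modulo $\gen W$, and by (1) we can take $N_0=\gen Y$.

(3) Choose a generator of each member of the chain. Of any two of these generators, one is a multiple of the other. Hence a minimal generating subset has at most one element.
\end{proof}

We call a pair $(Z,N)$ an \emph{obstruction} in $M$ if the following hold:
\begin{enumerate}
\item[(i)] $N$ is a proper submodule of $M$ and $Z$ generates $M$ modulo $N$.
\item[(ii)] If $Y\subseteq Z$ generates $M$ modulo $N$, then no element of $Y$ is indispensable in $Y$ modulo $N$.
\end{enumerate}

\begin{lemma}\label{obstruction}
Let $(Z,N)$ be an obstruction in $M$.

{\rm (1)} If $H\subseteq Z$ and $N+\gen H\ne M$, then $(Z,N+\gen H)$ is an obstruction. This applies to every finite $H\subseteq Z$.

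{\rm (2)} There is no integer $\ell$ such that all the modules $(zR+N)/N$, $z\in Z$, have length at most $\ell$.
\end{lemma}

\begin{proof}
(1) Suppose that $Y\subseteq Z$ generates $M$ modulo $N+\gen H$ and that $y$ is indispensable in $Y$ modulo $N+\gen H$. Then $y\notin H$, and $y$ is indispensable in $Y\cup H$ modulo $N$, contrary to (ii). If a finite $H$ generated $M$ modulo $N$, it would contain a minimal generating set modulo $N$. This would be non-empty by (i), again contrary to (ii).

(2) Suppose the contrary, and choose an obstruction with a bound $\ell$ that is as small as possible. By (i) there is $z\in Z\setminus N$, so $\ell\ge1$. By Zorn's lemma there is a subset $H\subseteq Z$ maximal with respect to $z\notin L:=N+\gen H$. Put $N':=L+zR$. Since $z$ is indispensable in $H\cup\{z\}$ modulo $N$, we have $N'\neq M$. By (1), $(Z,N')$ is an obstruction.

If $z'\in Z\setminus H$, then $z\in L+z'R$ by the maximality of $H$. Thus $(z'R+L)/L$, which has length at most $\ell$, contains the non-zero module $N'/L$. Therefore $(z'R+N')/N'$ has length at most $\ell-1$. For $z'\in H$ this module is zero. This contradicts the choice of $\ell$.
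\end{proof}

\section{Countably generated modules and generators of bounded length}\label{3}

{\em In this section, $M$ is a countably generated module, and $M_1\le M_2\le\cdots$ are finitely generated submodules with union $M$.}

\begin{theorem}\label{dichotomy}
Let $X$ be a generating set of $M$ that contains no minimal generating set. Then there are subsets $B$ and $Z$ of $X$ such that $(Z,\gen B)$ is an obstruction in $M$.
\end{theorem}

\begin{proof}
We claim that there are generating sets $X=C_0\supseteq C_1\supseteq\cdots$ of $M$ and finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ such that, for every $n\ge1$:
\begin{enumerate}
\item[(a)] $B_n\subseteq C_n$, and every element of $B_n$ is indispensable in $C_n$.
\item[(b)] If $Y\subseteq C_n$ generates $M$ modulo $M_n$, then $Y\cup B_n$ generates $M$.
\end{enumerate}

Suppose that $C_{n-1}$ and $B_{n-1}$ have been defined. Choose a finite set $E$ with $B_{n-1}\subseteq E\subseteq C_{n-1}$ and $M_n\le\gen E$. For $Y\subseteq C_{n-1}\setminus E$, put
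$$\Phi(Y):=\{\,A\subseteq E\mid Y\cup A\text{ generates }M\,\}.$$
These sets are finite, $\Phi(C_{n-1}\setminus E)$ is non-empty, and $Y'\subseteq Y$ implies $\Phi(Y')\subseteq\Phi(Y)$. Choose $Y_n\subseteq C_{n-1}\setminus E$ such that $\Phi(Y_n)$ is non-empty and has as few members as possible. Let $B_n$ be a member of $\Phi(Y_n)$ that is minimal under inclusion, and put $C_n:=Y_n\cup B_n$.

Then $C_n$ generates $M$, and (a) holds by the minimality of $B_n$. The elements of $B_{n-1}$ are indispensable in $C_{n-1}$, so $B_{n-1}\subseteq C_n\cap E=B_n$. For (b), let $Y\subseteq C_n$ generate $M$ modulo $M_n$. Then $(Y\cap Y_n)\cup E$ generates $M$, so $\Phi(Y\cap Y_n)$ is a non-empty subset of $\Phi(Y_n)$. By the choice of $Y_n$ the two sets are equal. Hence $B_n\in\Phi(Y\cap Y_n)$, and $Y\cup B_n$ generates $M$. This proves the claim.

Let $B:=\bigcup_nB_n$. Then $B\subseteq C_n$ for every $n$, and by (a) every element of $B$ is indispensable in $B$. Since $X$ contains no minimal generating set, $\gen B\ne M$.

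Choose recursively integers $1=n_1<n_2<\cdots$ and finite sets $G_k\subseteq C_{n_k}$ with
$$M_k\le\gen{G_k}\le M_{n_{k+1}}.$$
The set $Z:=\bigcup_kG_k$ generates $M$. Let $Y\subseteq Z$ generate $M$ modulo $\gen B$, and let $y\in Y$, say $y\in G_k$. Put $n:=n_{k+1}$ and $Y':=Y\setminus M_n$. Since $G_1,\dots,G_k$ lie in $M_n$, we have $y\notin Y'$ and
$$Y'\subseteq\bigcup_{j>k}G_j\subseteq C_n.$$
Thus $Y'\cup B$ is a subset of $C_n$ that generates $M$ modulo $M_n$. It contains $B_n$, so by (b) it generates $M$. Hence $y$ is not indispensable in $Y$ modulo $\gen B$, and $(Z,\gen B)$ is an obstruction.
\end{proof}

Together with Lemma~\ref{obstruction}(2), this gives:

\begin{corollary}
If $X$ generates $M$ and the modules $xR$, $x\in X$, have bounded finite length, then $X$ contains a minimal generating set of $M$.
\end{corollary}

\begin{proposition}\label{sufficient}
Suppose that $F\le M$ is finitely generated, $I$ is an ideal with $R/I$ semisimple artinian, and $(M/F)I$ is superfluous in $M/F$. Then $M$ is regularly weakly based.
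\end{proposition}

\begin{proof}
Otherwise $M$ has an obstruction $(Z,N)$ by Theorem~\ref{dichotomy}. There is a finite $H\subseteq Z$ with $F\le N+\gen H$, so by Lemma~\ref{obstruction}(1) we may assume that $F\le N$. Then $(M/N)I$ is superfluous in $M/N$. Hence a set generates $M$ modulo $N':=N+MI$ if and only if it generates $M$ modulo $N$, and $(Z,N')$ is an obstruction too. But the length of every cyclic submodule of $M/N'$ is at most the length of $R/I$. This contradicts Lemma~\ref{obstruction}(2).
\end{proof}

\section{The classification over an arbitrary ring}\label{4}

A module is \emph{locally cyclic} if each of its finite subsets lies in a cyclic submodule. We begin with an elementary fact about cyclic semisimple modules.

\begin{lemma}\label{cyclic}
Let $T=uR$ be a cyclic semisimple module and $L$ a simple module. Put $D:=\End(L)$, and let $m$ be the multiplicity of $L$ in $T$. The following conditions are equivalent:

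{\rm (a)} $T\oplus L$ is cyclic.

{\rm (b)} $m<\dim_DL$.

{\rm (c)} There is $s\in L$ such that $u+s$ generates $T\oplus L$.
\end{lemma}

\begin{proof}
For a cyclic module $vR$, evaluation at $v$ is a $D$-linear isomorphism from $\Hom(vR,L)$ onto $\{\,s\in L\mid s\ann(v)=0\,\}$. Applied to $vR=T\oplus L$, this shows that (a) implies (b). If (b) holds, the same fact applied to $T$ gives $s\in L$ with $s\ann(u)\ne0$. Then $(u+s)\ann(u)=L$, and (c) follows. Clearly (c) implies (a).
\end{proof}

The next proposition and the lemma after it hold for modules of any cardinality.

\begin{proposition}\label{nolc}
Every locally cyclic semisimple factor of a regularly weakly based module has finite length.
\end{proposition}

\begin{proof}
Suppose that $M$ is regularly weakly based and that $T=M/N$ is locally cyclic and semisimple of infinite length. Passing to a factor of $T$, we may assume that $T=\bigoplus_{k\ge1}L_k$ with every $L_k$ simple. Each $L_1\oplus\dots\oplus L_k$ is a direct summand of a cyclic submodule of $T$, hence cyclic. By Lemma~\ref{cyclic} we can choose $s_k\in L_k$ recursively so that $s_1+\dots+s_k$ generates $L_1\oplus\dots\oplus L_k$. Projecting, we see that $\sum_{k\in A}s_k$ generates $\bigoplus_{k\in A}L_k$ for every finite set $A$.

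Put $c_j:=s_2+s_4+\dots+s_{2j}$, and choose $u_j\in M$ with image $\bar u_j=s_{2j-1}+c_j$ in $T$. Then
$$\bar u_jR=L_{2j-1}\oplus L_2\oplus L_4\oplus\dots\oplus L_{2j}.$$
Thus $\{\,u_j\mid j\ge1\,\}$ generates $M$ modulo $N$. It is minimal, because only $\bar u_j$ has a non-zero component in $L_{2j-1}$. By Lemma~\ref{forced}(2), we can replace $M$ by $M/N_0$ for a suitable $N_0\le N$ and assume that the elements $u_j$ generate $M$.

Choose $r_j\in R$ with $\bar u_{j+1}r_j=c_j$, and put $y_j:=u_j-u_{j+1}r_j$. The image of $y_j$ in $T$ is $s_{2j-1}$. Hence $Y:=\{\,y_j\mid j\ge1\,\}$ is a minimal generating set of $M$ modulo the preimage of $\bigoplus_jL_{2j}$. By Lemma~\ref{forced}(1), $M/\gen Y$ is regularly weakly based.

The cyclic submodules of $M/\gen Y$ generated by the images of the elements $u_j$ form a chain with union $M/\gen Y$. So this module is cyclic by Lemma~\ref{forced}(3). This is impossible, because it maps onto $T/\bigoplus_jL_{2j-1}$, which is not finitely generated.
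\end{proof}

\begin{lemma}\label{max}
Let $M$ be regularly weakly based. Suppose that $F\le M$ is finitely generated, $M/K$ is semisimple, and every maximal submodule of $M$ that contains $F$ also contains $K$. Then every non-zero factor of $M$ has a maximal submodule.
\end{lemma}

\begin{proof}
Suppose that $M/N\ne0$ has no maximal submodule. Then $M/N$ is not finitely generated, and its semisimple factor $M/(N+K)$ is zero. Write $M/K$ as a direct sum of simple modules and lift one generator of each summand to an element of $N$. This gives a minimal generating set $Y\subseteq N$ of $M$ modulo $K$.

By Lemma~\ref{forced}(1), $M$ has a minimal generating set $W$ modulo $\gen Y$. It is infinite, because $\gen Y\le N$. Since $F$ is finitely generated, there is $w\in W$ with $F\le N':=\gen{Y\cup(W\setminus\{w\})}$. The module $M/N'$ is non-zero and cyclic, so $N'$ lies in a maximal submodule of $M$. This submodule contains $F$ and $Y$. Hence it contains $K+\gen Y=M$, a contradiction.
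\end{proof}

\begin{lemma}\label{top}
Let $M$ be a countably generated module whose locally cyclic semisimple factors all have finite length. Then there are a finitely generated $F\le M$ and an ideal $I$, with $R/I$ semisimple artinian, such that every maximal submodule of $M$ that contains $F$ also contains $MI$.
\end{lemma}

\begin{proof}
Call a simple module $L$ \emph{endofinite} if it has finite dimension over $\End(L)$. In this case $R/\ann(L)$ is simple artinian, by the density theorem. Let $M_1\le M_2\le\cdots$ be finitely generated submodules with union $M$. Suppose that, for some $n$, the module $M/M_n$ has only finitely many simple factors up to isomorphism and that they are all endofinite. Then we take $F=M_n$ and let $I$ be the intersection of their annihilators, with $I=R$ if there are none.

Suppose that there is no such $n$. Then we can choose recursively integers $n_1<n_2<\cdots$, simple modules $L_k$ and morphisms $f_k\colon M\to L_k$ such that
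$$f_k(M_{n_k})=0,\qquad f_k(M_{n_{k+1}})=L_k,$$
and such that $L_k$ either is not endofinite or is isomorphic to none of $L_1,\dots,L_{k-1}$. The $f_k$ define a morphism $f\colon M\to T:=\bigoplus_kL_k$. The submodule $f(M_{n_{k+1}})$ is contained in $L_1\oplus\dots\oplus L_k$ and projects onto $L_k$. By induction it equals $L_1\oplus\dots\oplus L_k$, so $f$ is onto.

The multiplicity of $L_k$ in $L_1\oplus\dots\oplus L_{k-1}$ is smaller than the dimension of $L_k$ over its endomorphism ring. By Lemma~\ref{cyclic} and induction, every $L_1\oplus\dots\oplus L_k$ is cyclic. Thus $T$ is a locally cyclic semisimple factor of $M$ of infinite length, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ be any ring. The following conditions are equivalent for a countably generated module $M_R$:

{\rm (1)} Every generating set of $M$ contains a minimal generating set.

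{\rm (2)} Every factor of $M$ is regularly weakly based.

{\rm (3)} Every non-zero factor of $M$ has a maximal submodule, and every locally cyclic semisimple factor of $M$ has finite length.

{\rm (4)} There are a finitely generated submodule $F$ of $M$ and an ideal $I$ of $R$ such that $R/I$ is semisimple artinian and $(M/F)I$ is superfluous in $M/F$.
\end{theorem}

\begin{proof}
(1)${}\Rightarrow{}$(3). The second assertion is Proposition~\ref{nolc}. Hence Lemma~\ref{top} applies and gives $F$ and $I$. The first assertion now follows from Lemma~\ref{max} with $K=MI$.

(3)${}\Rightarrow{}$(4). Take $F$ and $I$ as in Lemma~\ref{top}. If $N$ is a proper submodule of $M$ containing $F$, then $N$ lies in a maximal submodule, and this contains $MI$. Thus $N+MI\ne M$.

(4)${}\Rightarrow{}$(2). Condition (4) passes to factors, so Proposition~\ref{sufficient} applies to each of them.

(2)${}\Rightarrow{}$(1) is trivial.
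\end{proof}

\begin{corollary}
Over any ring, the class of countably generated regularly weakly based modules is closed under factors and extensions.
\end{corollary}

\begin{proof}
For factors, use Theorem~\ref{main}(2). Let $A$ and $M/A$ belong to the class. Then $M$ is countably generated, and we check condition (3) for it. Let $T$ be a factor of $M$ and $T'$ the image of $A$ in $T$. If $T\ne0$, then either $T/T'$ is a non-zero factor of $M/A$, or $T=T'$ is a non-zero factor of $A$. In both cases $T$ has a maximal submodule. If $T$ is semisimple and locally cyclic, then so are $T'$ and $T/T'$, since both are isomorphic to factors of $T$. Hence both have finite length.
\end{proof}

In the next theorem, the implication (3)${}\Rightarrow{}$(1) is due to Hrbek and R\r{u}\v{z}i\v{c}ka \cite{HR}. The implication (1)${}\Rightarrow{}$(2) is the countably generated case of the question of Nashier and Nichols.

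\begin{theorem}\label{perfect}
The following conditions are equivalent for a ring $R$:

{\rm (1)} $R$ is right perfect.

{\rm (2)} Every countably generated right $R$-module is regularly weakly based.

{\rm (3)} The free module $R^{(\N)}$ is regularly weakly based.
\end{theorem}

\begin{proof}
If (1) holds, every module satisfies condition (4) of Theorem~\ref{main} with $F=0$ and $I=J(R)$. This gives (2), and (2) implies (3). Assume (3), and take $F$ and $I$ for $R^{(\N)}$ as in Theorem~\ref{main}(4). Factoring out finitely many summands whose sum contains $F$, we see that $R^{(\N)}I$ is superfluous in $R^{(\N)}$. Hence $I$ is right $T$-nilpotent, and $R$ is right perfect.
\end{proof}

\section{The case of at most two maximal ideals}\label{5}

{\em In this section there is no restriction on the number of generators.} The first proof is close in spirit to the deferred acceptance argument for two ordered matroids; compare \cite{Fleiner}.

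\begin{proposition}\label{two}
Every module over a product $D_1\times D_2$ of two division rings is regularly weakly based.
\end{proposition}

\begin{proof}
Write $M=V_1\oplus V_2$, where $V_i$ is a vector space over $D_i$, and write $x=x_1+x_2$ accordingly. For $A\subseteq M$, let $\gen A_i$ be the span of the vectors $x_i$, $x\in A$. Then $\gen A=\gen A_1\oplus\gen A_2$.

Let $X$ generate $M$, and fix a well-ordering of $X$. For $A\subseteq X$, put
$$G(A):=\bigl\{\,x\in X\bigm| x_2\notin\gen{A\cup\{\,y\in X\mid y<x\,\}}_2\,\bigr\}.$$
The set $G(A)$ is disjoint from $A$, and $A\subseteq A'$ implies $G(A')\subseteq G(A)$. The vectors $x_2$, $x\in G(A)$, form a basis of $V_2$ modulo $\gen A_2$. Indeed, they span by transfinite induction, and the largest index in a non-trivial relation could not belong to $G(A)$.

Call $A$ \emph{admissible} if the family $(x_1)_{x\in A}$ is linearly independent modulo $\gen{G(A)}_1$. The empty set is admissible. The union $A$ of a non-empty chain of admissible sets is admissible, because a relation involves only elements of one member $A'$ of the chain, and $G(A)\subseteq G(A')$. So there is a maximal admissible set $A$.

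If some $x\in X$ had $x_1\notin\gen{A\cup G(A)}_1$, then $A\cup\{x\}$ would be admissible, since $G(A\cup\{x\})\subseteq G(A)$. Hence $\gen{A\cup G(A)}_1=V_1$, and $A\cup G(A)$ generates $M$. The elements of $A$ are indispensable because of their first components, and those of $G(A)$ because of their second components.
\end{proof}

\begin{theorem}\label{semilocal}
Let $R$ be a semilocal ring and $M$ any right $R$-module. If $M$ is regularly weakly based, then $MJ(R)$ is superfluous in $M$. The converse holds if $R/J(R)$ is a product of at most two division rings. In particular, such a ring is right perfect if and only if all its right modules are regularly weakly based.
\end{theorem}

\begin{proof}
Put $J:=J(R)$. If $M$ is regularly weakly based, apply Lemma~\ref{max} with $F=0$ and $K=MJ$. Every proper submodule $N$ then lies in a maximal submodule, so $N+MJ\ne M$.

Conversely, let $R/J$ be a product of at most two division rings. Then $M/MJ$ is regularly weakly based by Proposition~\ref{two}; for a single division ring, take $V_2=0$. If $MJ$ is superfluous, it follows that $M$ is regularly weakly based. The last assertion follows from the description of right perfect rings in Section~\ref{2}.
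\end{proof}

We return to precovers. Here $\Add(P)$ is the class of modules isomorphic to direct summands of direct sums of copies of $P$. A morphism $f\colon Q\to A$ with $Q\in\Add(P)$ is an \emph{$\Add(P)$-precover} if every morphism from a module in $\Add(P)$ to $A$ factors through $f$. The module $P$ is \emph{self-small} if every morphism from $P$ to a direct sum of copies of $P$ has its image in a finite subsum.

\begin{corollary}
Let $P\ne0$ be a self-small module and $S:=\End(P)$. The following conditions are equivalent:

{\rm (1)} $S$ is right perfect.

{\rm (2)} Whenever $X\subseteq\Hom(P,A)$ is countable and $f_X\colon P^{(X)}\to A$ is an $\Add(P)$-precover, there is a subset $Y\subseteq X$ minimal with respect to $f_Y$ being an $\Add(P)$-precover.

\noindent If $P$ is uniserial, the word ``countable'' can be omitted in {\rm (2)}.
\end{corollary}

\begin{proof}
The morphism $f_X$ is a precover if and only if every morphism $P\to A$ factors through it. As $P$ is self-small, this means that $X$ generates $\Hom(P,A)_S$. So (1) implies (2) by Theorem~\ref{perfect}.

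For the converse take $A=P^{(\N)}$, so that $\Hom(P,A)\cong S^{(\N)}$. Every generating set of this module contains a countable generating set. Thus (2) implies that $S^{(\N)}$ is regularly weakly based, and Theorem~\ref{perfect} gives (1).

If $P$ is uniserial, then $S/J(S)$ is a division ring or a product of two division rings \cite{Facchini}, and we can use Theorem~\ref{semilocal} for (1)${}\Rightarrow{}$(2).
\end{proof}

\section{Examples}\label{6}

Over a commutative noetherian ring, Theorem~\ref{main} takes a concrete form.

\begin{proposition}
A countably generated module $M$ over a commutative noetherian ring $R$ is regularly weakly based if and only if there is an ideal $\mathfrak a$ such that $R/\mathfrak a$ is artinian and $M\mathfrak a$ is finitely generated.
\end{proposition}

\begin{proof}
Given such an ideal, condition (4) of Theorem~\ref{main} holds with $F=M\mathfrak a$ and $I=\sqrt{\mathfrak a}$.

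Conversely, take $F$ and $I$ as in that condition. It is enough to show that $(M/F)I^n$ is finitely generated for some $n$. So we may assume that $F=0$. We use the fact that the injective envelope $E(R/\mathfrak m)$ is artinian for every maximal ideal $\mathfrak m$, and that each of its elements is annihilated by a power of $\mathfrak m$ \cite{Matlis}.

First, every artinian factor $A$ of $M$ is annihilated by a power of $I$. Indeed, $A/AI$ is semisimple and artinian, and $AI$ is superfluous in $A$. So $A$ is finitely generated and has finite length. If $\mathfrak m\not\supseteq I$, the $\mathfrak m$-primary component of $A$ is a direct summand contained in $AI$, and hence is zero. This proves the assertion.

In particular, $\Hom(M,E(R/\mathfrak m))=0$ if $\mathfrak m\not\supseteq I$. Therefore the artinian injective module $E:=\bigoplus_{\mathfrak m\supseteq I}E(R/\mathfrak m)$ cogenerates every factor of $M$.

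Let $0=M_0\le M_1\le\cdots$ be finitely generated submodules with union $M$, and suppose that no $MI^n$ is finitely generated. We construct $0=k_0<k_1<\cdots$ and morphisms $f_n\colon M_{k_n}\to E$, each extending the previous one, with $f_n(M_{k_n}I^n)\ne0$ for $n\ge1$. Extend $f_{n-1}$ to $g\colon M\to E$. Since $MI^n\not\le M_{k_{n-1}}$, there is $h\colon M\to E$ that vanishes on $M_{k_{n-1}}$ but not on $MI^n$. One of $g$ and $g+h$ is non-zero on $MI^n$, hence on $M_{k_n}I^n$ for some $k_n>k_{n-1}$. Let $f_n$ be its restriction to $M_{k_n}$.

The union of the $f_n$ is a morphism $M\to E$ whose image is artinian and is annihilated by no power of $I$, a contradiction.
\end{proof}

\begin{example}
A countable abelian group $G$ is regularly weakly based if and only if $nG$ is finitely generated for some integer $n\ge1$. The two ways in which Theorem~\ref{main}(3) can fail are illustrated by two groups. The artinian uniserial group $\Z(p^\infty)$ has no maximal subgroup and no minimal generating set at all. The locally cyclic group $\bigoplus_p\Z/p\Z$ has a minimal generating set, but is not regularly weakly based.
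\end{example}

\begin{example}
Conditions (1) and (3) of Theorem~\ref{main} are not equivalent for uncountably generated modules. Let $R$ be the Boolean ring of all subsets of $\omega_1$, and let $M$ be the ideal of countable subsets. The ring $R$ is commutative and von Neumann regular, so its simple modules are injective and every non-zero $R$-module has a maximal submodule.

Every countable subset of $M$ lies in a cyclic submodule, and the factors of $M$ inherit this property. So no factor is an infinite direct sum of non-zero modules, and (3) holds. On the other hand, any generating set $X$ of $M$ is infinite. A countably infinite subset of $X$ lies in a cyclic submodule, and so in the submodule generated by finitely many elements of $X$. Hence $X$ is not minimal.
\end{example}

The last example shows that Theorem~\ref{dichotomy} fails for uncountably generated modules, even for semisimple ones. A positive answer to the full question of Nashier and Nichols would therefore have to use bounded length in a stronger way than through the absence of obstructions.

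\begin{example}
Let $\Omega_0:=\N$, let $\Omega_{i+1}$ be the set of countably infinite subsets of $\Omega_i$, and let $\Omega$ be the disjoint union of the sets $\Omega_i$. The \emph{descendants} of $v\in\Omega_i$ are its elements in $\Omega_{i-1}$, their elements in $\Omega_{i-2}$, and so on down to $\Omega_0$. For $i\ge1$ they form a countable set, and we fix an enumeration of it.

An \emph{edge} is a set $\{v_0,\dots,v_i\}$ with $v_j\in\Omega_j$ and $v_j\in v_{j+1}$, such that for $j<k\le i$ the point $v_j$ is not among the first $i$ descendants of $v_k$. Every $v_i\in\Omega_i$ lies in an edge: choose $v_{i-1},\dots,v_0$ in turn, each time avoiding finitely many of infinitely many candidates. Moreover, the edges containing two given distinct points have bounded size.

Let $K$ be a field, $R:=K^\Omega$ and $M:=K^{(\Omega)}$. Let $X$ be the set of characteristic functions of the edges, which we identify with the edges. A subset of $X$ generates $M$ if and only if it covers $\Omega$.

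Suppose that $C\subseteq X$ is a minimal cover. Each edge of $C$ has a point that lies in no other edge of $C$. As $C$ is uncountable, some $\Omega_i$ contains a countably infinite set $Q$ of such points. Only countably many edges of $C$ meet $Q$. But the uncountably many infinite subsets of $Q$ are points of $\Omega_{i+1}$, and every edge through one of these points meets $Q$. This is a contradiction, so $X$ contains no minimal generating set.

Suppose that $(Z,N)$ is an obstruction with $Z\subseteq X$. Then $N=K^{(\Omega\setminus W)}$ for a non-empty set $W$ covered by $Z$. Choose $w\in W$ and $z\in Z$ with $w\in z$, and let $H$ be the set of edges of $Z$ that miss $w$. The edge $z$ is indispensable in $H\cup\{z\}$ modulo $N$, so some $w'\in W$ is not covered by $H\cup\{z\}$. Then $w'\ne w$, and every edge of $Z$ through $w'$ contains $w$.

Let $H'$ be the set of edges of $Z$ that miss $w'$. By Lemma~\ref{obstruction}(1), $(Z,N+\gen{H'})$ is an obstruction. The edges in $Z\setminus H'$ contain both $w$ and $w'$, so they have bounded size. This contradicts Lemma~\ref{obstruction}(2). Hence no subset of $X$ gives an obstruction.
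\end{example}

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and Categories of Modules}, second edition, Graduate Texts in Math. 13, Springer, New York, 1992.

\bibitem{BZ} T. Banakh and D. van der Zypen, \emph{Minimal covers of infinite hypergraphs}, Discrete Math. 342 (2019), 3043--3046.

\bibitem{Bass} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem{BS} S. Bazzoni and J. \v Saroch, \emph{Enochs Conjecture for cotorsion pairs and more}, arXiv:2303.08471.

\bibitem{Facchini} A. Facchini, \emph{Krull--Schmidt fails for serial modules}, Trans. Amer. Math. Soc. 348 (1996), 4561--4575.

\bibitem{FNP} A. Facchini, Z. Nazemian and P. P\v r\'\i hoda, \emph{Covering classes and uniserial modules}, arXiv:2001.03085.

\bibitem{Fleiner} T. Fleiner, \emph{A fixed-point approach to stable matchings and some applications}, Math. Oper. Res. 28 (2003), 103--126.

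\bibitem{HHR} D. Herden, M. Hrbek and P. R\r{u}\v{z}i\v{c}ka, \emph{On the existence of weak bases for vector spaces}, Linear Algebra Appl. 501 (2016), 98--111.

\bibitem{HR} M. Hrbek and P. R\r{u}\v{z}i\v{c}ka, \emph{Regularly weakly based modules over right perfect rings and Dedekind domains}, Czechoslovak Math. J. 67 (2017), 367--377.

\bibitem{Matlis} E. Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. 8 (1958), 511--528.

\bibitem{NN} B. Nashier and W. Nichols, \emph{A note on perfect rings}, Manuscripta Math. 70 (1991), 307--310.

\bibitem{Saroch} J. \v Saroch, \emph{Enochs' conjecture for small precovering classes of modules}, arXiv:2109.15016.

\bibitem{Zhang} C. Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495.

\end{thebibliography}
\end{document}
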